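\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bY}{\mathbb{Y}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{Teo}{Theorem}[section]
\newtheorem{Def}[Teo]{Definition}
\newtheorem{Lemma}[Teo]{Lemma}
\newtheorem{Oss}[Teo]{Observation}
\newtheorem{Cor}[Teo]{Corollary}
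\newtheorem{Prop}[Teo]{Proposition}
\newtheorem{Notation}[Teo]{Notation}
\theoremstyle{definition}
\newtheorem{Remark}[Teo]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The moduli stack of Weierstrass fibrations with weighted section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We identify the KSBA compactification of the moduli of Weierstrass fibrations $(X,sS+\sum a_iF_i)$, in every genus and for all weights. A stack of Weierstrass equations over twisted curves, which does not depend on $s$, is a closed substack of the stack of stable pairs for every $s$. For $s$ below an explicit number $s_0$ its support is a union of connected components. The universal fibration is equidimensional if and only if $s<s_0$; with no marked fibers and height at least two, $s_0=1/7$. We also determine when the fibration is flat, and which reduction morphisms are isomorphisms. Over a rational base the compactification is a normal local complete intersection, and we determine when it is smooth.
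\end{abstract}
\maketitle

\section{Introduction}
An elliptic surface with a section is described by very little data: a curve, a line bundle $L$ on it, and the coefficients of an equation $y^2=x^3+Ax+B$. This is the basis of Miranda's GIT moduli space \cite{Mir81}. The minimal model program gives another compactification, whose points are stable pairs. Its boundary was studied by La Nave \cite{LN02} and Ascher--Bejleri \cite{AB21} when the section has weight $1$, and by Inchiostro \cite{Inc20} for any weight. The stable limits can have pseudoelliptic components, on which the section is contracted and the fibration is lost. Our aim is to show that Weierstrass equations nevertheless describe this compactification, as a stack.

Let $I=(s,\vec a,g,N)$ consist of rational numbers $s,a_1,\dots,a_n\in(0,1]$ and integers $g\ge0$, $N\ge1$. For $J\subseteq\{1,\dots,n\}$ put $a_J=\sum_{i\in J}a_i$, and put $|\vec a|=\sum a_i$. We always assume that $I$ is \emph{admissible}:
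$$2g-2+(1-s)N+|\vec a|>0.$$
Let $\cM_I$ be the stack of stable surface pairs $(X,sS+\sum a_iF_i)$. Consider the locus $\cW_I^\circ$ of Weierstrass fibrations of height $\deg L=N$ over a smooth curve of genus $g$, with no cuspidal fibers, marked with the section and $n$ distinct fibers. Let $\overline{\cW}_I\subseteq\cM_I$ be its reduced closure, and $\cW_I$ the normalization of $\overline{\cW}_I$.

The main theorems of \cite{Inc20} say the following (see Remark \ref{Rem:comparison} for the conventions). The elliptic fibration extends to a morphism $\sX_I\to\sC_I$ from the universal surface over $\cW_I$ to a family of nodal curves. This morphism is equidimensional for $s$ small enough; no bound is given, and flatness is left open. Finally, lowering the weights gives morphisms $R_{I,I'}:\cW_I\to\cW_{I'}$, which are isomorphisms inside the chambers of some finite decomposition.

We make each of these statements sharp. Let $\cQ=\cQ_{\vec a,g,N}$ be the stack of stable twisted Weierstrass data (Definition \ref{Def:data}). It is a stack of quasimaps to $\cP(4,6)=\overline{\cM}_{1,1}$, and its definition does not involve $s$. Put $\Lambda=\frac14\bZ\cup\frac16\bZ$ and
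\begin{equation}\label{eq:s0}
s_0=\min\Big(\{1\}\cup\Big\{\frac{\lambda+a_J-1}{\lambda}\ :\ J\subseteq\{1,\dots,n\},\ \lambda\in\Lambda,\ 0<\lambda\le N,\ \lambda+a_J>1\Big\}\Big).
\end{equation}
For $N\ge2$ this number depends only on $\vec a$, and it equals $1/7$ if $n=0$.

\begin{Teo}\label{Teo:embedding}
For every admissible $I$ there is a closed embedding $\Phi_s:\cQ\to\cM_I$ which sends a datum on a smooth curve to its Weierstrass fibration. In particular $\overline{\cW}_I$ does not depend on $s$.

If $s<s_0$, the image of $\Phi_s$ is also open, so $\cQ_{\rm red}$ is a union of connected components of $(\cM_I)_{\rm red}$.
\end{Teo}

The surfaces do change with $s$, and $s_0$ is exactly where they first change.

\begin{Teo}\label{Teo:fibration}
The morphism $\sX_I\to\sC_I$ is equidimensional if and only if $s<s_0$.

It is flat if and only if $s<s_0$, $g=0$, and there are no $J$ and $\lambda\in\Lambda\smallsetminus\bZ$ with
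$$0<\lambda<N,\qquad \lambda+a_J>1,\qquad N-\lambda+|\vec a|-a_J>1.$$
\end{Teo}
Thus it is never flat when $g\ge1$ or $N\ge3$. For elliptic K3 surfaces it is flat exactly when $s<s_0$ and $|\vec a|\le1/6$. Next, we list the walls at which the moduli space really changes.

\begin{Teo}\label{Teo:walls}
Let $I$ and $I'=(s',\vec a',g,N)$ be admissible, with $s'\le s$ and $a'_i\le a_i$. Then $R_{I,I'}$ fails to be an isomorphism if and only if $a'_J\le c<a_J$ for some $J$ and $c$ such that either
$$c\in\{\tfrac16,\tfrac14,\tfrac13,\tfrac12,\tfrac23,\tfrac34,\tfrac56\},\qquad\text{or}\qquad c=1\text{ and }|J|\ge3.$$
\end{Teo}

Over a rational base, neither the closure nor the normalization is needed.

\begin{Teo}\label{Teo:genus0}
If $g=0$, then $\cQ$ is an irreducible normal local complete intersection of dimension $10N-2+n$, and $\cW_I\cong\overline{\cW}_I\cong\cQ$.

It is singular if and only if there are $\{d,d'\}=\{4,6\}$, disjoint (possibly empty) subsets $J_1,\dots,J_k$ of $\{1,\dots,n\}$, and $\lambda_1,\dots,\lambda_k\in\frac1{d'}\bZ_{\ge0}$ with
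\begin{equation}\label{eq:sing}
\lambda_b+a_{J_b}>1\text{ for all }b,\qquad \sum\lambda_b\le N,\qquad \sum\lceil d\lambda_b\rceil\ge dN+2.
\end{equation}
In particular it is smooth if $N+|\vec a|\le3$, and singular if $N\ge4$.
\end{Teo}
The hypothesis $g=0$ cannot be dropped, as $\cQ$ is reducible for $g\ge1$, $N\ge2$ (Remark \ref{Rem:reducible}). In positive genus we give only a sufficient condition for a point of $\cQ$ to lie in $\overline{\cW}_I$.

Two works since \cite{Inc20} are closest to ours. Inchiostro--Zhao \cite{IZ25}, using the quasimap methods of \cite{ISZ25}, show that for $0<s\ll1$ the stable limit of a one parameter family is the coarse space of a Weierstrass fibration over a twisted curve. Bejleri--Foster--Fernandez Herrero--Inchiostro--Makarova--Zhao \cite{BFFIMZ} treat $g=n=0$. They prove that log canonical Weierstrass fibrations over $\bP^1$ form an open substack of $\cM_I$, that the \emph{normalized} spaces $\cW_I$ do not depend on $s$, and that the corresponding stack of twisted stable maps is irreducible. Theorems \ref{Teo:embedding} and \ref{Teo:genus0} extend these ideas to the boundary and to the stacks before normalization. The general wall-crossing theorems of \cite{ABIP,MZ23} give isomorphisms only after normalization. Smoothability of genus zero twisted stable maps is studied in \cite{AB23}, and a study of quasimaps to $\overline{\cM}_{1,1}$ in relation to KSBA moduli is announced in \cite{Jia26}.

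Section \ref{Sec:background} contains the background and the definition of $\cQ$. In Section \ref{Sec:construction} we construct $\Phi_s$, and in Section \ref{Sec:embedding} we show that it is a closed embedding. Section \ref{Sec:open} proves that its image is open for $s<s_0$. In Section \ref{Sec:smoothing} we study smoothings and prove Theorem \ref{Teo:genus0}. Theorems \ref{Teo:fibration} and \ref{Teo:walls} are proved in Section \ref{Sec:walls}.

We work over $\bC$.

\section{Background on stable pairs and twisted Weierstrass data}\label{Sec:background}
We first collect the facts on stable pairs that we use. Then we introduce $\cQ$ and the surfaces attached to its points.

\subsection{Stable pairs}
Our terminology is that of \cite{KM98,Kol13,Kol23}. Write $\Delta=sS+\sum a_iF_i$. In $\cM_I$ the divisors $S,F_1,\dots,F_n$ are part of the data. This stack is a disjoint union, indexed by the volume, of proper Deligne--Mumford stacks \cite[8.13, 8.15]{Kol23}. We use the following facts.

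\begin{itemize}
\item[(P1)] Let $X\to V$ be flat and projective. Let $S,F_i\subseteq X$ be flat over $V$, with fibers that are divisors without embedded points, and let the fibers of $(X,\Delta)$ be stable. Assume that $\omega_{X/V}^{[\nu]}(\nu\Delta-\Delta')$ is flat with $S_2$ fibers whenever $\nu s,\nu a_i\in\bZ$ and $\Delta'$ is a (possibly empty) sum of distinct marked divisors of coefficient $1$. Then $(X,\Delta)$ is an object of $\cM_I(V)$ \cite[8.13]{Kol23}.
\item[(P2)] Let $(X,\Delta)$ be locally stable over a smooth curve. Let $M$ be a $\bQ$-Cartier $\bZ$-divisor which is Cartier in codimension one on the fibers. Then $\cO_X(M)|_{X_0}=\cO_{X_0}(M|_{X_0})$ \cite[2.79]{Kol23}.
\item[(P3)] Let $(Y,\Delta)$ be slc and $\pi:Y\to Z$ projective. Let $M$ be a $\bQ$-Cartier $\bZ$-divisor containing no component of the double locus. If $M-(K_Y+\Delta)$ is $\pi$-ample, then $R^1\pi_*\cO_Y(M)=0$ \cite[Theorem 1.7]{Fuj14}.
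\item[(P4)] Let $\gamma$ be a proper morphism over $V$ with fibers of dimension at most one, and $M$ a coherent sheaf flat over $V$. If $R^1\gamma_{o*}M_o=0$ for all $o\in V$, then $R^1\gamma_*M=0$, and $\gamma_*M$ is flat over $V$ and commutes with base change \cite[Corollary 1.5]{Knu83}. For stacks, one first pushes forward to the coarse space.
\end{itemize}

\subsection{Twisted Weierstrass data}
Twisted curves \cite{AV02} are balanced, and stacky only at nodes. We write $C$ for the coarse space of $\cC$, and $\deg_v$ for the degree on an irreducible component $v$.

\begin{Def}\label{Def:data}
A \underline{twisted Weierstrass datum} $(\cC,p_i,L,A,B)$ consists of:
\begin{itemize}
\item a twisted curve $\cC$ of genus $g$, with smooth points $p_1,\dots,p_n$, not necessarily distinct;
\item a line bundle $L$ of degree $N$, on whose fibers the stabilizers act faithfully;
\item sections $A$ of $L^4$ and $B$ of $L^6$ with finitely many common zeros (the base points), none of them a node.
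\end{itemize}
For a smooth point $p$ let $\ell(p)=\min(\frac14\ord_pA,\frac16\ord_pB)$. The datum is \underline{stable} if
\begin{enumerate}
\item $\ell(p)+\sum_{p_i=p}a_i\le1$ for every smooth point $p$, and
\item $H:=K_\cC+\sum a_ip_i+L$ has positive degree on every component.
\end{enumerate}
We denote by $\cQ$ the stack of stable data. The open substack where $\cC$ is smooth, there are no base points and the $p_i$ are distinct is $\cQ^\circ$.
\end{Def}
Note that $L$ is nef, and that the order of each stabilizer divides $4$ or $6$.

The stack $\cQ$ is proper and Deligne--Mumford. Indeed, following \cite{CK16}, view $p_i$ as the zero of a section of a line bundle of degree one. Then $\cQ$ is the stack of $\epsilon$-stable quasimaps to $[\bA^2\times\bA^n/\Gm\times\Gm^n]$, with weights $(4,6)$ on $\bA^2$ and character $\theta$ given by $\epsilon\theta=(1,a_1,\dots,a_n)$. Such stacks are Deligne--Mumford and proper over the affine quotient, here a point \cite[Theorem 2.7]{CCK15}.

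\begin{Notation}\label{Not:surface}
Let $\bP\to\cC$ be the $\cP(1,2,3)$-bundle attached to $\cO\oplus L^2\oplus L^3$, with coordinates $z,x,y$, and let $\bA=\{z\ne0\}$. Put
$$\cX=\{y^2=x^3+Axz^4+Bz^6\}\xrightarrow{\ f\ }\cC,\qquad \cS=\cX\cap\{z=0\},\qquad \cF_i=f^{-1}(p_i).$$
The coarse spaces are $X,S,F_i$.
\end{Notation}
The morphism $f$ is representable, flat, and smooth along the section $\cS$. As usual
$$\omega_{\cX/\cC}=f^*L,\qquad \cO(\cS)|_\cS=L^{-1},\qquad Rf_*\cO(-\cS)=L^{-1}[-1],$$
and so $K_\cX+\sum a_i\cF_i=f^*H$. Stabilizers act faithfully on the fibers of $f$, so $\cX$ has finitely many stacky points.

\begin{Lemma}\label{Lemma:slc}
The pair $(X,sS+\sum a_iF_i)$ is slc if and only if condition (1) of Definition \ref{Def:data} holds.
\end{Lemma}
\begin{proof}
We can work on $\cX$, which is Gorenstein and nodal in codimension one. The fiber over a node is a stable pointed curve, so there the pair is slc by inversion of adjunction on the two branches.

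Let $p$ be a smooth point with coordinate $u$, and put $\ell=\ell(p)$, $c=\sum_{p_i=p}a_i$. Near $\cS$ the pair is slc if and only if $c\le1$. Away from $\cS$, it is slc if and only if (a power of) $\Omega=u^{-c}du\wedge dx/y$ has at most logarithmic poles along every divisor over $p$. This can be tested after a finite extension of the function field \cite[5.20]{KM98}. The substitution $u=u_1^{12}$, $x=u_1^{24\ell}x_1$, $y=u_1^{36\ell}y_1$ gives a Weierstrass fibration $X_1$ whose central fiber $F$ is stable, and
$$\Omega=12\,u_1^{12(1-c-\ell)}\,\frac{du_1}{u_1}\wedge\frac{dx_1}{y_1}.$$
The last form generates $\omega_{X_1}(F)$, and $(X_1,F)$ is slc. So the condition is $c+\ell\le1$.
\end{proof}

\begin{Lemma}\label{Lemma:faithful}
For two stable data over any base $V$, every isomorphism $(X,S,F_i)\to(X',S',F_i')$ comes from a unique isomorphism of data.
\end{Lemma}
\begin{proof}
Stabilizers act faithfully on $\omega_{\cX/V}$, and are trivial in codimension one on the fibers. So $\cX$ is the canonical covering stack $[\spec_X\bigoplus_{\nu\in\bZ}\omega_{X/V}^{[\nu]}/\Gm]$ of \cite{AH11}, and the isomorphism lifts uniquely to $(\cX,\cS)\to(\cX',\cS')$. Restricting to the section and its conormal bundle we get $(\cC,p_i,L)\cong(\cC',p_i',L')$. This proves uniqueness. The isomorphism commutes with the maps to $C\cong C'$, since these are defined by multiples of $K_X+\sum a_iF_i$. Over the smooth locus of $C$ it is thus an isomorphism of Weierstrass fibrations, and it carries $(A,B)$ to $(A',B')$. That locus is schematically dense, so we are done.
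\end{proof}

\begin{Def}
A \underline{tail} is a connected subcurve $T\subsetneq\cC$ of arithmetic genus $0$ which meets the rest of $\cC$ in a single node $q_T$. Its \underline{root} is its component through $q_T$. Let $r_T$ be the order of the stabilizer of $q_T$, and put
$$\lambda_T=\deg L|_T,\qquad a_T=\sum_{p_i\in T}a_i,\qquad m_T=r_T\lambda_T,\qquad h_T=\deg H|_T=\lambda_T+a_T-1>0.$$
The tail is \underline{negative} if $(1-s)\lambda_T+a_T<1$. Equivalently, $\lambda_T>0$ and $s>s_T:=h_T/\lambda_T$.
\end{Def}

\begin{Oss}\label{Oss:tails}
\begin{enumerate}
\item $m_T$ is an integer prime to $r_T$. In particular $\lambda_T\in\Lambda$.
\item Two negative tails are nested or disjoint.
\item If $T\subsetneq T^+$ are tails and $T^+$ is negative, then $T$ is negative and $s_T<s_{T^+}$.
\end{enumerate}
\end{Oss}
\begin{proof}
The degree of $L$ on a component is congruent modulo $\bZ$ to the sum of its ages, and the two ages at a node cancel modulo $\bZ$. This gives (1). Two tails which are neither nested nor disjoint cover $\cC$. If both are negative, then $g=0$ and $(1-s)N+|\vec a|<2$, against admissibility. For (3), use $s_T=1-(1-a_T)/\lambda_T$ together with $a_T\le a_{T^+}<1$, $\lambda_T\le\lambda_{T^+}$ and $h_T<h_{T^+}$.
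\end{proof}

\section{Construction of the morphism $\Phi_s$}\label{Sec:construction}
In this section we attach a family of stable pairs to a family of stable data, over any base. For a one parameter smoothing, the birational maps involved are the flips of La Nave \cite{LN02}. We read his toric description in the opposite direction: we contract all the negative tails, and then restore the lost components by weighted blow-ups of an ambient space which does not depend on $A$ and $B$.

\subsection{Contracting a tail}\label{Subsec:contract}
Let $\mathfrak P$ be the stack of triples $(\cC,p_i,L)$ as in Definition \ref{Def:data}, with $L$ nef and $H$ ample. It is smooth, by \cite{Ols07} and since line bundles on curves are unobstructed. A \emph{chart} is a smooth morphism $(P,o)\to\mathfrak P$ from a pointed affine scheme, which we shrink in the \'etale topology when needed. Near a node $q$ of $\cC_o$ the curve is $[\{\xi\eta=\tau_q\}/\mu_r]$, and the $\tau_q$ are part of a coordinate system on $P$. \'Etale locally, a datum over $V$ is a morphism $V\to P$ together with sections $A,B$ on $\cC_V$.

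Let $T$ be an irreducible tail of $\cC_o$. We drop the subscript $T$ from $r$ and $m$, and put $\tau=\tau_{q_T}$. Let $\cT\subseteq\cC_P$ be the component of $\{\tau=0\}$ which contains $T$, and let $\rho:\cC_P\to\cC'_P$ be its contraction. Choose a section through a smooth point of $T$, and an equation $u$ for its image in $\cC'_P$. The ideal $(u,\tau^r)$ pulls back to $\cO(-r\cT)$, so on coarse spaces $\rho$ is the blow-up of this ideal. A smooth Deligne--Mumford stack with no stabilizers in codimension one is determined by its coarse space. Hence $\rho$ is the stacky weighted blow-up
$$u=u'e^r,\qquad \tau=\tau'e,\qquad \cT=\{e=0\},$$
where $(u',\tau')\neq0$ and $\Gm$ acts on $(u',\tau',e)$ with weights $(r,1,-1)$.

The bundle $L(m\cT)$ is trivial on $T=\cP(r,1)$, so it descends to a bundle $L'$. By (P4), the sections $e^{4m}A$ and $e^{6m}B$ descend to sections $A'$ and $B'$ on $\cC'_V$. We obtain a new datum, in general unstable, with $\ell(\rho(T))=\lambda_T$ and
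\begin{equation}\label{eq:H}
H=\rho^*H'-rh_T\cT.
\end{equation}

\subsection{The weighted blow-ups}
Let $T_1,\dots,T_k$ be the negative tails of $\cC_o$, each listed before those it contains. By Observation \ref{Oss:tails} we can contract $T_k,\dots,T_1$ in turn, each being irreducible when its turn comes:
$$\cC=\cC^{(k)}\to\cC^{(k-1)}\to\dots\to\cC^{(0)}.$$
A superscript $(b)$ on $L,H,A,B,\bP,\bA$ refers to the datum on $\cC^{(b)}$. We define inductively smooth stacks $\bY^{(b)}$, proper and flat over $P$ and containing $\bA^{(b)}$ as an open substack, and relative Cartier divisors $\cX^{(b)}\subseteq\bY^{(b)}_V$. We start from $\bY^{(0)}=\bP^{(0)}$ and the Weierstrass fibration $\cX^{(0)}$ of $(A^{(0)},B^{(0)})$.

Let $T=T_b$, and trivialize $L^{(b-1)}$ near the image of $\cT$. Let $\pi:\bY^{(b)}\to\bY^{(b-1)}$ be the weighted blow-up of $\{u=\tau=x=y=0\}\subseteq\bA^{(b-1)}$ given by
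\begin{equation}\label{eq:blowup}
u=u'e^r,\qquad\tau=\tau'e,\qquad x=x'e^{2m},\qquad y=y'e^{3m},
\end{equation}
with exceptional divisor $E=\{e=0\}$. Its $\Gm$-torsor is \'etale over $\{\tau'e=\tau\}\subseteq P\times\bA^5$, so $\bY^{(b)}$ is flat over $P$ with reduced fibers. The locus $(u',\tau')\ne0$ is the required copy of $\bA^{(b)}$, and it is dense in every fiber.

By (P4), $\rho_*\cO(-4m\cT)$ commutes with base change. So $A^{(b)}$ is a combination of monomials of weight $4m$ in $u',\tau',e$, whose coefficients are functions on $\cC^{(b-1)}_V$. Therefore it extends uniquely across $\{u'=\tau'=0\}$, and it vanishes there. The same holds for $B^{(b)}$. Near $E$ we define $\cX^{(b)}$ by
\begin{equation}\label{eq:transform}
y'^2=x'^3+A^{(b)}x'+B^{(b)}.
\end{equation}
This is a relative Cartier divisor, which agrees with $\cX^{(b-1)}$ away from $E$. The marked divisors are cut out by the strict transforms in $\bY^{(b)}$ of $\{z=0\}$ and of the preimages of the $p_i$. If $p_i\in T$ then $\cF_i$ has equation $u'=c_i\tau'^r$ with $c_i\in\cO_P$; otherwise $\cF_i$ misses $E$.

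\begin{Notation}
Put $\cX^-=\cX^{(k)}$. Its marked divisors are $\cS^-\cong\cC^{(0)}$ and the $\cF_i$, and we put $D=K_{\cX^-/V}+s\cS^-+\sum a_i\cF_i$. In a fiber over $o$, let $\Gamma_T$ be the closure of the curve $\{u'=\tau'=0\}$.
\end{Notation}
The curve $\Gamma_T$ is the strict transform of the cuspidal fiber over the image of $T$; it is the intermediate component of \cite{AB21}. It lies in $\cF_i$ when $p_i\in T$. A fiber of $\cX^-$ is the union of the open substack $\cX\smallsetminus\cS$, the curve $\cS^-$, and the curves $\Gamma_T$.

\begin{Prop}\label{Prop:nef}
On each fiber of $\cX^-\to V$ there are finitely many stacky points, the pair is slc, and $D$ is nef. A curve of $D$-degree zero is a smooth rational component $v$ of $\cS^-\cong\cC^{(0)}$, of one of two types:
\begin{enumerate}
\item $v$ is a tail with $(1-s)\lambda_v+a_v=1$;
\item $s=1$, and $v$ has two nodes and no marked points.
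\end{enumerate}
We call these components \underline{null}. Not all the components of $\cS^-$ are null.
\end{Prop}
\begin{proof}
On $\cX\smallsetminus\cS$ the pair is slc by Lemma \ref{Lemma:slc}. Near $\cS^-$ the surface is smooth over $\cC^{(0)}$, and the total weight at each point of $\cC^{(0)}$ is at most $1$. On $\{u'=\tau'=0\}$ we have $x'y'\ne0$, so \eqref{eq:transform} can be solved for $y'$. There the $\Gm$-torsor of the fiber is \'etale over $\{\tau'e=0\}\times\bA^2_{u',x'}$, and each $\cF_i$ separately is a coordinate hyperplane after a change of $u'$. Since $a_T<1$, the pair is slc by convexity. The only possible stacky point on this locus is $e=0$.

The blow-up \eqref{eq:blowup} adds $(r+5m)E$ to the canonical class. It subtracts $6mE$ from the class of the hypersurface, and $rE$ from each $\cF_i$ with $p_i\in T$. So the log canonical classes satisfy
\begin{equation}\label{eq:D}
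D^{(b)}=\pi^*D^{(b-1)}-rh_TE.
\end{equation}
The smooth stacks $\bY^{(k)}$ and $\bP^{(k)}$ are isomorphic in codimension one. By \eqref{eq:H} and \eqref{eq:D}, $D$ is the restriction of the class which corresponds to $H+s\{z=0\}$. For small $\epsilon>0$ the class $H+\epsilon\{z=0\}$ is ample over $P$ on the coarse space of $\bP^{(k)}$. Hence the sections of a multiple of $D$ define a quasi-finite morphism on $\cX\smallsetminus\cS$, and $D$ is positive on each curve which meets $\cX\smallsetminus\cS$.

Next, $E\cdot\Gamma_T=1/m$, so $D\cdot\Gamma_T=D^{(b-1)}\cdot\pi(\Gamma_T)-s_T$. If $T$ is a maximal negative tail, then $\pi(\Gamma_T)$ is a fiber of $\cX^{(0)}$ and has degree $s$. Otherwise let $T^+$ be the smallest negative tail strictly containing $T$, with invariants $r^+,m^+,h^+$. Then $\pi(\Gamma_T)$ is a complete intersection of type $(r^+,6m^+)$ in $\cP(r^+,1,2m^+,3m^+)$. By \eqref{eq:D} its degree is $r^+h^+/m^+=s_{T^+}$. In both cases $D\cdot\Gamma_T>0$, by Observation \ref{Oss:tails}.

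Finally, on a component $v$ of $\cS^-$ the degree of $D$ is $\deg_vK_{\cC^{(0)}}+a_v+(1-s)\lambda_v$, where $a_v$ and $\lambda_v$ are computed on $\cC^{(0)}$. The sum of these degrees is positive by admissibility. None is negative, as $\cC^{(0)}$ has no negative tails. The degree vanishes exactly in the cases (1) and (2).
\end{proof}

\subsection{Contracting the null curves}
On a fiber of $\cX^-$ the divisor $D$ is semiample, by abundance for slc surfaces \cite[Chapter 12]{K92}. Let $\gamma:\cX^-\to X_s$ be the associated morphism, with $\gamma_*\cO=\cO$. It passes to the coarse space and contracts the null curves.

\begin{Lemma}\label{Lemma:null}
Let $M$ be a line bundle on a fiber of $\cX^-$ with $\deg_vK_{\cC^{(0)}}\le\deg_vM\le\deg_vL^{(0)}$ for every null $v$. Then $R^1\gamma_*M=0$, and $\gamma_*M$ is $S_2$.
\end{Lemma}
\begin{proof}
Write $L$ for $L^{(0)}$, and let $\Sigma\subsetneq\cS^-$ be a connected component of the union of the null curves. For $c\ge0$ the bundle $\omega_\Sigma\otimes M^{-1}\otimes L^{-c}$ has degree $\le0$ on each component of $\Sigma$, and negative total degree. So $H^1(\Sigma,M\otimes L^c)=0$. The bundles $M\otimes L^c$ on $\cS^-$ are the graded pieces of $M$ along $\cS^-$, so $R^1\gamma_*M=0$ by the theorem on formal functions.

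Take a section of $\gamma_*M$ on a punctured neighbourhood of $\gamma(\Sigma)$. Suppose that it has a pole of order $c\ge1$ along $\cS^-$. Its leading term is a section of $M\otimes L^{-c}$ which vanishes where $\Sigma$ meets the rest of $\cS^-$. This bundle has degree $\le0$ on each component of $\Sigma$, so the leading term is zero, a contradiction. Thus the section extends.
\end{proof}

The lemma applies to $\cO(-\cS^-)$, to $\cO(-\cF_i)$, and to $\cO(\nu D-\Delta')$ with $\nu,\Delta'$ as in (P1). Indeed a null curve with a marked point is a tail, of total weight at most $1$. In particular $\nu D$ has no higher cohomology on the fibers for $\nu$ large and divisible. So $\gamma:\cX^-\to X_s$ exists over $V$ and commutes with base change. By (P4), the family $X_s$, with the divisors $S_s$ and $F_i$ defined by the ideals $\gamma_*\cO(-\cS^-)$ and $\gamma_*\cO(-\cF_i)$, satisfies (P1).

The blow-up \eqref{eq:blowup} is determined by the order of vanishing along $\cT$, so it does not depend on the coordinates. Disjoint tails give disjoint centers, so their order is irrelevant. The negative tails over a point near $o$ are exactly the fibers of the divisors $\cT$. Hence the families constructed on different charts are canonically isomorphic, by the isomorphisms which extend the identity of $X\smallsetminus S$. They descend, and define
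$$\Phi_s:\cQ\to\cM_I.$$

We call a component $v$ of $\cC$ \emph{contracted} if it lies in a negative tail, or if its image in $\cC^{(0)}$ is null. We write $S_v\subseteq X$ for the section over $v$, and $Z_v$ for the component of $X_s$ corresponding to $v$.

\begin{Cor}\label{Cor:structure}
\begin{enumerate}
\item A contracted component is smooth and rational, and its marked points have total weight at most $1$.
\item The open set $U=X\smallsetminus\bigcup_{v\text{ contracted}}S_v$ embeds in $X_s$, compatibly with the marked divisors. Its complement consists of the curves $\Gamma_T$ and finitely many points.
\item The fibration extends to a morphism from $X_s$ to the family of nodal curves $S_s$. It maps $Z_v$ to a point if and only if $v$ is contracted.
\item If $s<s_0$, no component is contracted and $X_s=X$.
\end{enumerate}
\end{Cor}
\begin{proof}
Points (1) and (2) follow from the construction. The morphism in (3) is induced by $\cX^-\to\cC^{(0)}\cong\cS^-\to S_s$, which is constant on the fibers of $\gamma$. For (4), a tail with $(1-s)\lambda_T+a_T\le1$ has $s\ge s_T\ge s_0$, and null curves of type (2) require $s=1$.
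\end{proof}

\section{The morphism $\Phi_s$ is a closed embedding}\label{Sec:embedding}
We now show that no information is lost in passing from $X$ to $X_s$, either on points or to first order. The main step is to recover the fibration on a pseudoelliptic component.

\begin{Lemma}\label{Lemma:recover}
For a point of $\cQ(\bC)$ and a component $v$, the subfield $\bC(v)\subseteq\bC(Z_v)$ is determined by $(X_s,S_s,F_i)$.
\end{Lemma}
\begin{proof}
The component $v$ is not contracted if and only if $Z_v$ contains a component of $S_s$. In this case let $G$ be a general fiber. By \eqref{eq:H}, \eqref{eq:D} and $u=u'e^r$, on the normalization of $Z_v$ we have
$$D-sS_v\equiv(\deg_vH)\,G+\sum h_T\Gamma_T,$$
the sum being over the maximal negative tails attached to $v$. So the fibers are the only moving curves on which $D-sS_v$ has degree zero.

Let now $v$ be contracted. Let $\Xi\subseteq Z_v$ be the union of the curves which lie in some $F_i$ or in another component of $X_s$. A general fiber meets $\Xi$ only at its origin. So every unit on the normalization of $Z_v\smallsetminus\Xi$ is constant on the general fibers. If there is a nonconstant unit, then $\bC(v)$ consists of the functions algebraic over it, and we are done.

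Such a unit exists as soon as $\Xi$ contains all the curves of $Z_v$ over two distinct points of $v$. For a null curve of type (2), take its two nodes. In the other cases $v$ is the root of a tail $T$ with $(1-s)\lambda_T+a_T\le1$, and $q_T$ is one such point. A marked point $p_i\in T$ gives a second one. This is $p_i$ itself if $p_i\in v$. Otherwise it is the node of the tail $T'\ni p_i$ attached to $v$, because $\Gamma_{T'}\subseteq F_i$.

So if there is no nonconstant unit, then $a_T=0$, and therefore $m=r\lambda_T>r$. The double curve $E_T$ over $q_T$ is the one which, in the dual graph of $X_s$, separates $Z_v$ from the non-contracted components. The surface $Z_v\smallsetminus E_T$ is a modification at finitely many points of an affine surface $y^2=x^3+\tilde A(u)x+\tilde B(u)$, where $u$ is a coordinate on $v\smallsetminus q_T$, $\deg\tilde A\le4\lambda_T$ and $\deg\tilde B\le6\lambda_T$. The latter surface is $S_2$, so the two have the same regular functions, namely the polynomials $P_1(u,x)+P_2(u,x)y$. The order of the pole of such a function along $E_T$ is its degree for the weights $(r,2m,3m)$, because the leading form of the equation is irreducible. Since $r<2m$, the nonconstant functions with the smallest pole are the $\alpha u+\beta$. They generate $\bC(v)$.
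\end{proof}

\begin{Prop}\label{Prop:points}
The functor $\Phi_s$ is fully faithful on $\bC$-points.
\end{Prop}
\begin{proof}
Let $\phi:X_s\to X_s'$ be an isomorphism of marked pairs. By Lemma \ref{Lemma:recover} it preserves the fibrations, so it induces an isomorphism of the normalizations of $C$ and $C'$. The latter preserves the preimages of the nodes, which are the images of the vertical double curves. Hence $\phi$ preserves the curves $\Gamma_T$, which are the other vertical curves over these points. If $v$ is contracted, the origin of a general fiber of $Z_v$ is its only point on another component of $X_s$. So $\phi$ preserves the origins, and the induced map $X\dashrightarrow X'$ is an isomorphism at the generic point of $S_v$.

By Corollary \ref{Cor:structure}, the map $X\dashrightarrow X'$ is thus an isomorphism outside finite sets, and it preserves the marked divisors. Both surfaces are $S_2$, with $K+\epsilon S+\sum a_iF_i$ ample for small $\epsilon>0$. So it is an isomorphism, and Lemma \ref{Lemma:faithful} applies.
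\end{proof}

The next argument is in the spirit of Wahl's vanishing theorem for logarithmic vector fields on a resolution \cite{Wah75}.

\begin{Prop}\label{Prop:tangent}
The morphism $\Phi_s$ is injective on tangent spaces.
\end{Prop}
\begin{proof}
Take a first order deformation of a datum which induces the trivial deformation of $(X_s,S_s,F_i)$. By restriction we get a trivialization $\psi$ of the deformation of $U$ and of its marked divisors. At a general point of the fiber over a node $q$, this deformation is $\{\xi\eta=\tau_q\}\times\bA^1$. So $\tau_q=0$ for all $q$.

Choose one marked point on each contracted component that has any. Let $\Theta_\cC$ be the sheaf of vector fields on $\cC$ which vanish at the chosen points. It is the push-forward of a line bundle on the normalization, whose sections vanish also over the nodes. Near $\cS$, let $\Theta$ be the sheaf of vector fields on $\cX$ tangent to $\cS$ and to the chosen fibers. If $\zeta$ is a local equation of $\cS$, then locally $\Theta=f^*\Theta_\cC\oplus\cO\,\zeta\partial_\zeta$. So $\Theta$ is $S_2$, and there are exact sequences
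$$0\to L^{-c}\to\Theta(c\,\cS)|_\cS\to\Theta_\cC\otimes L^{-c}\to0.$$

Since the $\tau_q$ vanish and $f$ is smooth along $\cS$, the deformation of $\cX$, $\cS$ and the chosen fibers is \'etale locally trivial along $\cS$. A local trivialization differs from $\psi$ by a section of $\Theta(c\,\cS)$, well defined modulo $\Theta$. Take the smallest $c\ge0$ which works everywhere, and suppose that $c\ge1$. The leading terms glue to a nonzero section $\theta$ of $\Theta(c\,\cS)|_\cS$, which vanishes on the non-contracted components. On a contracted component $v$, the degree of $\Theta_\cC\otimes L^{-c}$ is at most $-\deg_vH<0$, by Corollary \ref{Cor:structure} (1). So $\theta$ lies in $H^0(\cC,L^{-c})$. This group is zero, as $L$ is nef of positive degree.

Hence $c=0$, and $\psi$ extends to a trivialization of the deformation of $X$. It preserves $S$. It preserves every $F_i$, since $U\cap F_i$ is schematically dense in $F_i$. By Lemma \ref{Lemma:faithful} the deformation of the datum is trivial.
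\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{Teo:embedding}]
The morphism $\Phi_s$ is proper because $\cQ$ is. By Propositions \ref{Prop:points} and \ref{Prop:tangent} it is representable and unramified, and its fibers have at most one point. So it is a closed embedding. It maps $\cQ^\circ$ onto $\cW_I^\circ$, and so it identifies the closure $\overline{\cQ^\circ}$ with $\overline{\cW}_I$.
\end{proof}

\begin{Remark}\label{Rem:comparison}
In \cite{Inc20} one has $a_i<1$, the degree $d$ of the $j$-map is fixed instead of $N$, and the stack of \cite{KP17} is used, with auxiliary sections labelling the fibers. Our $\cW_I$ is the open and closed part of that space where $d=12N$. Indeed both are normal, are finite and representable over the stack of \cite{KP17}, and contain $\cW_I^\circ$ as a dense open substack. By Lemma \ref{Lemma:slc} and Theorem \ref{Teo:embedding}, the parts with $d<12N$ are normalizations of other closed substacks of $\cQ$. So they too are independent of $s$, and their fibrations are equidimensional for $s<s_0$.
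\end{Remark}

\section{One parameter deformations of twisted Weierstrass fibrations}\label{Sec:open}
The goal of this section is to prove that the image of $\Phi_s$ is open for $s<s_0$. In a family of stable pairs only $K_X+\Delta$ is required to be $\bQ$-Cartier, so we first show that the section stays $\bQ$-Cartier at the nodes.

\begin{Lemma}\label{Lemma:QCartier}
Let $0<s<1$, and let $(X,sS)$ be locally stable over a pointed smooth curve. Suppose that near a point $x$ the pair $(X_0,S_0)$ is \'etale locally the quotient of $(\{\xi\eta=0\},\{\zeta=0\})$ by $\mu_r$, acting with weights $(1,-1,c)$, where $c$ is prime to $r$. Then $K_X$ and $S$ are $\bQ$-Cartier at $x$.
\end{Lemma}
\begin{proof}
We work \'etale locally at $x$. It suffices to show that $K_X+S$ is $\bQ$-Cartier. Let $Z$ be the normalization of $X_0$, with conductor $E$. Then $K_{X_0}+S_0$ is Cartier, $(Z,E+S_Z)$ is lc, and $(Z,E+sS_Z)$ is plt.

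Let $\bar X$ be the normalization of $X$, with conductor $\bar D$. If $X$ is not normal, then $\bar X_0$ is $S_2$ and regular in codimension one, so $(\bar X_0,\bar D_0)=(Z,E)$. In any case $Z$ is the normalization of $\bar X_0$, and $K_{\bar X_0}+\bar D_0+\bar S_0$ is Cartier.

\begin{bf}Step 1: a small modification.\end{bf} By inversion of adjunction, $(\bar X,\bar X_0+\bar D+s\bar S)$ stays lc if we add a small multiple of a general Cartier divisor through $x$. So the points over $x$ are not lc centers. Intersections of lc centers are unions of lc centers, so $(\bar X,\bar D+s\bar S)$ is plt. By \cite{BCHM} there is then a small projective morphism $\pi:Y\to\bar X$ such that the strict transform $S_Y$ is $\bQ$-Cartier and $\pi$-ample. The pair $(Y,D_Y+sS_Y)$ is locally stable, and $-(K_Y+D_Y)\equiv sS_Y$ is $\pi$-ample.

\begin{bf}Step 2: the exceptional curves.\end{bf} Let $\Gamma=\sum\Gamma_b\subseteq Y_0$ be the reduced exceptional curve, and $\tilde Y_0$ the normalization of $Y_0$. As $(Z,E+sS_Z)$ is plt, no $\Gamma_b$ lies in $D_Y$ or in the double locus of $Y_0$. In particular $Y$ is smooth at the generic point of $\Gamma_b$. By the negativity lemma, $S_Y|_{\tilde Y_0}=\pi^*S_Z-\sum g_b\Gamma_b$ with all $g_b>0$. Therefore
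$$(K_Y+D_Y+S_Y)|_{\tilde Y_0}=\pi^*(K_Z+E+S_Z)-(1-s)\sum g_b\Gamma_b.$$
Let $\mu_b$ be the multiplicity of $\Gamma_b$ in $S_Y|_{Y_0}$, and $\alpha_b$ its discrepancy with respect to $(Z,E+S_Z)$. Comparing coefficients gives $\mu_b+\alpha_b=-(1-s)g_b<0$. But $\mu_b\ge0$ and $\alpha_b\ge-1$ are integers. So $\mu_b=0$ and $\alpha_b=-1$. It follows that
$$\Gamma\sim-(K_Y+D_Y+S_Y)|_{Y_0},$$
and that $(Y_0,D_Y|_{Y_0}+\Gamma)$ is slc.

\begin{bf}Step 3: lifting $\Gamma$.\end{bf} By (P3) applied to this pair, $R^1\pi_*\cO_{Y_0}(\Gamma)=0$. By (P2) and Nakayama's lemma, the section defining $\Gamma$ lifts to a section of $\cO_Y(-K_Y-D_Y-S_Y)$. The push-forward to $\bar X$ of its zero divisor meets the Cartier divisor $\bar X_0$ in a finite set, so it is empty near $x$. Thus $K_{\bar X}+\bar D+\bar S$ is Cartier.

If $X$ is normal we are done. Otherwise the normalization of $\bar D$ has two smooth sheets. On each of them the different of $\bar S$ is an effective $\bZ$-divisor which restricts to a reduced point on the special fiber, so it is a section. The different of $s\bar S$ has the same support, and is invariant under the gluing involution. So the different of $\bar S$ is invariant too, and $K_X+S$ is $\bQ$-Cartier by \cite[Theorem 5.38]{Kol13}.
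\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{Teo:embedding}]
Let $s<s_0$. Take a family of stable pairs over a pointed smooth curve, whose special fiber is the surface $X$ of a stable datum. Let $X_R$ be its restriction to the completed local ring $R=\bC[[t]]$. It is enough to show that $X_R$ comes from $\cQ(R)$.

Over the smooth points of $C$, the surface $X$ is Gorenstein, and smooth along $S$. Over the nodes there are no marked fibers. So by Lemma \ref{Lemma:QCartier} the divisors $K_{X_R}$, $S_R$ and $\sum a_iF_{i,R}$ are $\bQ$-Cartier. By (P2), the canonical covering stack $\cX_R$ is a flat deformation of $\cX$, and $S_R$ gives a Cartier divisor $\cS_R$ deforming $\cS$. In particular $\cS_R$ is a twisted curve.

We lift the retraction $f:\cX\to\cS$ order by order. Suppose that it has been lifted to a retraction $f_c$ modulo $t^c$. The obstruction to the next lifting is an element
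$$\theta\in\operatorname{Ext}^1(f^*\Omega_\cC,\cO_\cX(-\cS))=\operatorname{Hom}(\Omega_\cC,L^{-1}).$$
We claim that $\theta$ vanishes at each marked point $p$. Let $u$ be a coordinate on $\cS_R$ at $p$, and let $u_\alpha$ be local liftings of $f_c^*u$. Then $\theta(du)\in R^1f_*\cO=L^{-1}$ is the class of the cocycle $(u_\alpha-u_\beta)/t^c$. A multiple of the part of $\sum a_iF_{i,R}$ through $f^{-1}(p)$ is a Cartier divisor $G$, with special fiber $G_0=\{u^k=0\}$ for some $k\ge1$. The normal bundle of $G_0$ has space of sections $\bC[u]/(u^k)$. So, by induction on the order, $G$ is defined modulo $t^c$ by $f_c^*\phi(u)$ for a polynomial $\phi$ lifting $u^k$. Modulo $t^{c+1}$ it then has local equations $\phi(u_\alpha)+t^ch_\alpha$. Comparing them on the overlaps gives $ku^{k-1}\theta(du)\in u^kL^{-1}$, which is the claim.

On the normalization of a component $v$, the element $\theta$ is thus an $L^{-1}$-valued vector field vanishing over the nodes and at the marked points. The total weight at each point is at most $1$, so it is a section of a line bundle of degree at most $-\deg_vH<0$. Hence $\theta=0$.

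By Grothendieck's existence theorem we obtain a retraction $f_R:\cX_R\to\cS_R$. Like $f$, it is flat and representable, has integral fibers of genus one, and is smooth along the section. So it is given by a Weierstrass equation. Each $F_{i,R}$ is a union of fibers of $f_R$, as its special fiber is. It meets $\cS_R$ transversally along a section $p_i$, so it equals $f_R^{-1}(p_i)$. Stability is an open condition, so we have an object of $\cQ(R)$. Its image is $X_R$ by Corollary \ref{Cor:structure} (4).
\end{proof}

\section{Smoothings and the case of genus zero}\label{Sec:smoothing}
In the first subsection we produce points of $\overline{\cQ^\circ}$ in any genus; they will show that our bounds are optimal. In the second one we prove Theorem \ref{Teo:genus0}.

\subsection{Some smoothable data}
We start with a standard smoothing argument.
\begin{Lemma}\label{Lemma:smoothing}
A stable datum with no base points, and with $\deg_vL>0$ for all $v$, lies in $\overline{\cQ^\circ}$.
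\end{Lemma}
\begin{proof}
The datum gives a morphism $\varphi:\cC\to\cP(4,6)$ which is generically \'etale on each component. So $T_\cC\to\varphi^*T_{\cP(4,6)}$ has a cokernel with finite support, and is surjective on $H^1$. The obstruction to extending $\varphi$ over a deformation of $\cC$ can therefore be removed by changing the deformation by a locally trivial one. So all the nodes can be smoothed, and then the marked points can be moved apart.
\end{proof}

\begin{Lemma}\label{Lemma:examples}
\begin{enumerate}
\item Let $\lambda\in\Lambda$ and $J$ satisfy $0<\lambda\le N$, $\lambda+a_J>1$ and $2g-1+N-\lambda+|\vec a|-a_J>0$. Then some point of $\overline{\cQ^\circ}$ has an irreducible tail $T$ with $\lambda_T=\lambda$, carrying exactly the $p_i$ with $i\in J$. If $\lambda<N$, the $j$-map is nonconstant on $T$ and these points can be chosen general.
\item If $g\ge1$, some point of $\overline{\cQ^\circ}$ has a smooth rational component with no marked points and two nodes, one of which is stacky.
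\end{enumerate}
\end{Lemma}
\begin{proof}
For a positive $\lambda=m/r\in\Lambda$ in lowest terms, let $\cP_\lambda$ be the curve $\cP(r,1)$ with $L=\cO(m)$ and general $A,B$. There are no base points, since $r$ divides $4$ or $6$. The $j$-map has degree $12\lambda\ge2$. For $\lambda<N$, we can choose the same values of $(A,B)$ at the points at infinity of $\cP_\lambda$ and $\cP_{N-\lambda}$, and glue them to a balanced node of order $r$. We can also glue any two ordinary points with the same $j$-invariant.

For (1) with $\lambda<N$, glue $\cP_\lambda$ to $\cP_{N-\lambda}$, glue $g$ pairs of points of $\cP_{N-\lambda}$, and add general marked points. For (2), glue $\cP_{1/2}$ to $\cP_{N-1/2}$ at infinity and at one more point. Then glue $g-1$ pairs of points of $\cP_{N-1/2}$, and put the marked points on it. These data are stable, and Lemma \ref{Lemma:smoothing} applies.

For (1) with $\lambda=N$, let $q\in\cP_N$ be a ramification point of $j$. Glue $g$ pairs of points near $q$, which gives a point of $\overline{\cQ^\circ}$. Now let these pairs, and the $p_i$ with $i\notin J$, tend to $q$. Since $2g-1+|\vec a|-a_J>0$, the stable limit consists of $\cP_N$ and a Hassett stable curve \cite{Has03} of genus $g$ attached at $q$, on which $L$ has degree zero.
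\end{proof}

\begin{Remark}\label{Rem:reducible}
The stack $\cQ^\circ$ is unobstructed, of dimension $10N+2g-2+n$. If $g\ge1$ and $N\ge2$, the data formed by a tail of degree $N$ and a smooth curve of genus $g$ with constant fibration have $10N+3g-3+n\ge\dim\cQ^\circ$ moduli. So they do not all lie in $\overline{\cQ^\circ}$.
\end{Remark}

\subsection{Genus zero}
\begin{Lemma}\label{Lemma:h1}
Consider a datum of genus $0$ with $\delta$ nodes. If $h^1(L^4\oplus L^6)\ne0$, then $h^1(L^4\oplus L^6)\le\delta-2$.
\end{Lemma}
\begin{proof}
Let $M$ be $L^4$ or $L^6$, and let $\delta_M$ be the number of nodes whose stabilizer acts nontrivially on $M$. No node is counted for both bundles. So it is enough to show that $h^1(M)\ne0$ implies $h^1(M)\le\delta_M-2$.

Cut $\cC$ at these nodes into connected curves $Y$. The fibers of $M$ at the cuts have no invariants, so $h^1(M)=\sum h^1(M|_Y)$. Let $\alpha_v$ be the sum of the ages of $M$ on a component $v$, and let $\alpha_Y=\sum_{v\subseteq Y}\alpha_v$. Then $\sum\alpha_Y=\delta_M$. The push-forward of $M|_Y$ to the coarse space is a line bundle of degree at least $-\lfloor\alpha_v\rfloor$ on each $v$. It thus contains $\cO(-G)$ for an effective divisor $G$ of degree at most $\alpha_Y$, and so $h^1(M|_Y)\le\max(0,\alpha_Y-1)$.

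If $h^1(M|_Y)\neq0$ for some $Y$, then $h^1(M|_Y)\le\alpha_Y-1$ and $\delta_M>0$. So there are other pieces $Y'$, and each has $\alpha_{Y'}>0$, hence $h^1(M|_{Y'})<\alpha_{Y'}$. Therefore $h^1(M)<\delta_M-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Teo:genus0}]
Take a chart $(P,o)$. For $d=4,6$, represent the derived push-forward of $L^d$ by a map of vector bundles $\partial_d:E_d^0\to E_d^1$ which vanishes at $o$. Then $\cQ_P:=\cQ\times_{\mathfrak P}P$ is open in the locus $\{\partial_4A=\partial_6B=0\}$ of the total space of $E_4^0\oplus E_6^0$. So each of its components has dimension at least $e:=\dim P+10N+2$, and it is smooth over $P$ wherever $h^1:=h^1(L^4\oplus L^6)$ vanishes.

The curves with $\delta$ nodes have codimension $\delta$ in $P$, and the fibers of $\cQ_P\to P$ have dimension $10N+2+h^1$. By Lemma \ref{Lemma:h1}, the locus $h^1\ne0$ has dimension at most $e-2$. Hence $\cQ_P$ is a complete intersection of dimension $e$, smooth in codimension one, and so normal. It also follows that the data on a smooth curve are dense. These form an irreducible stack containing $\cQ^\circ$. Since $\dim\mathfrak P=n-4$, the first part of the theorem follows from Theorem \ref{Teo:embedding}.

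Suppose that $\cQ$ is singular. Then for some datum and some $d$ there is a nonzero section $\beta$ of $\omega_\cC\otimes L^{-d}$. Let $Y$ be a connected component of the union of the components where $\beta\not\equiv0$. The rest of $\cC$ is a disjoint union of tails $T_1,\dots,T_k$, with degrees $\lambda_b$ and sets of markings $J_b$. The first two conditions in \eqref{eq:sing} hold. The product of $\beta$ with the coefficient of degree $d$ is a section of $\omega_\cC$, so it is zero. That coefficient therefore vanishes on $Y$, and the other one does not vanish at $q_{T_b}$. So $\lambda_b\in\frac1{d'}\bZ$. The section $\beta|_Y$ vanishes at $q_{T_b}$, and the degree of this zero is positive and congruent to $d\lambda_b$ modulo $\bZ$. Hence
$$k-2-d\Big(N-\sum\lambda_b\Big)=\deg(\omega_\cC\otimes L^{-d})|_Y\ge\sum\big(d\lambda_b+1-\lceil d\lambda_b\rceil\big),$$
which is the last condition.

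Conversely assume \eqref{eq:sing}, which forces $k\ge3$. Attach irreducible tails of degrees $\lambda_b$, with markings $J_b$, to a central component of degree $N-\sum\lambda_b$ carrying the other markings. The bundle $L^{d'}$ descends to a globally generated bundle on the coarse curve. Take the coefficient of degree $d'$ and the marked points general, and the coefficient of degree $d$ equal to zero. This is a stable datum. On the central component the push-forward of $L^d$ has degree $dN-\sum\lceil d\lambda_b\rceil\le-2$, so $E_d^1\ne0$. The equations coming from $\partial_d$ vanish to second order at our point. So the complete intersection $\cQ_P$ is singular there.

Finally, $k\ge3$ implies $N+|\vec a|>3$. If $N\ge4$, then \eqref{eq:sing} holds with $d=4$, $J_b=\emptyset$ and $(\lambda_b)=(\frac43,\frac43,N-\frac83)$.
\end{proof}

\section{The universal curve and the walls}\label{Sec:walls}
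By Theorem \ref{Teo:embedding}, $\cW_I$ is the normalization of $\overline{\cQ^\circ}$. The morphism $\sX_I\to\sC_I$ is the pull-back of the one in Corollary \ref{Cor:structure} (3), since both are retractions onto the section which extend the elliptic fibration. The two remaining theorems now follow from the examples of Lemma \ref{Lemma:examples}.

\begin{proof}[Proof of Theorem \ref{Teo:fibration}]
By Corollary \ref{Cor:structure}, the morphism is equidimensional if and only if no point of $\overline{\cQ^\circ}$ has a contracted component. This holds if $s<s_0$.

Let $s\ge s_0$, and suppose first that the minimum in \eqref{eq:s0} is attained by some $(J,\lambda)$. Then $(1-s)\lambda+a_J\le1$. Subtracting this from the admissibility condition gives
$$2g-1+(1-s)(N-\lambda)+|\vec a|-a_J>0.$$
So Lemma \ref{Lemma:examples} (1) applies. Its tail is negative or null, so there is a contracted component. The pairs $(\{1\},1)$ and $(\emptyset,\frac76)$ show that the minimum is attained in this way unless $n=0$ and $N=1$. In that case $s=1$ and $g\ge2$, and the component of Lemma \ref{Lemma:examples} (2) is contracted.

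For flatness we can assume $s<s_0$, and argue one surface $X\to C$ at a time. Flatness is clear away from the stacky nodes. The push-forward of $\cO_{X\smallsetminus S}$ to $C$ has the push-forwards of $L^{-2}$ and $L^{-3}$ as direct summands. At a stacky node the stabilizer acts nontrivially on one of these two bundles, whose push-forward is then not locally free. So $\sX_I\to\sC_I$ is flat if and only if no point of $\overline{\cQ^\circ}$ has a stacky node. If $g\ge1$ there is such a point, by Lemma \ref{Lemma:examples} (2). If $g=0$, a stacky node divides $\cC$ into two tails, and gives a pair $(J,\lambda)$ as in the statement. Every such pair occurs, by Lemma \ref{Lemma:examples} (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Teo:walls}]
Given an $\vec a$-stable datum, consider its tails with $\lambda_T+a'_T\le1$. They are nested or disjoint, as $I'$ is admissible. Contract them as in Subsection \ref{Subsec:contract}. The result is $\vec a'$-stable. Indeed, condition (1) holds because $\ell=\lambda_T$ at the image of a maximal contracted tail $T$. Condition (2) holds on the remaining tails by construction, and on an irreducible curve by admissibility. On any other component $\deg_vK\ge0$, and if it is zero then $v$ has a marked point or positive degree, by $\vec a$-stability. We obtain a morphism $\cQ_{\vec a,g,N}\to\cQ_{\vec a',g,N}$ which is the identity on $\cQ^\circ$. So it induces $R_{I,I'}$.

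A contracted tail $T$ with set of markings $J$ satisfies $0<a'_J\le c<a_J$, where $c=1-\lambda_T\in\Lambda$. Suppose that the only such pairs $(J,c)$ have $c=1$ and $|J|=2$. Then $T$ is a $\bP^1$ with three special points and constant fibration. It is recovered, up to a unique isomorphism, from the point where the two markings collide. So $R_{I,I'}$ is finite, representable and birational. Since $\cW_{I'}$ is normal, it is an isomorphism.

Conversely, let $(J,c)$ be as in the statement. If $c<1$, put $\lambda=1-c<N$. The admissibility of $I'$ and $\lambda+a_J'\le1$ show that Lemma \ref{Lemma:examples} (1) applies. Moving a marked point along the tail changes the $j$-invariant of its fiber, but not the contracted datum. If $c=1$ and $|J|\ge3$, let the points indexed by $J$ collide on a fixed fibration in $\cQ^\circ$. The limits have a tail with $|J|+1\ge4$ special points in general position, and all have the same image. In both cases $R_{I,I'}$ contracts a curve.
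\end{proof}

\begin{thebibliography}{BFFIMZ24}
\bibitem[AH11]{AH11} D. Abramovich and B. Hassett, \emph{Stable varieties with a twist}, in Classification of algebraic varieties, EMS, 2011.
\bibitem[AV02]{AV02} D. Abramovich and A. Vistoli, \emph{Compactifying the space of stable maps}, J. Amer. Math. Soc. 15 (2002).
\bibitem[AB21]{AB21} K. Ascher and D. Bejleri, \emph{Moduli of weighted stable elliptic surfaces and invariance of log plurigenera}, with an appendix by G. Inchiostro, Proc. Lond. Math. Soc. 122 (2021).
\bibitem[AB23]{AB23} K. Ascher and D. Bejleri, \emph{Smoothability of relative stable maps to stacky curves}, \'Epijournal G\'eom. Alg\'ebrique 7 (2023).
\bibitem[ABIP23]{ABIP} K. Ascher, D. Bejleri, G. Inchiostro and Z. Patakfalvi, \emph{Wall crossing for moduli of stable log pairs}, Ann. of Math. 198 (2023).
\bibitem[BFFIMZ24]{BFFIMZ} D. Bejleri, J. Foster, A. Fernandez Herrero, G. Inchiostro, S. Makarova and J. Zhao, \emph{Moduli of elliptic surfaces of Kodaira dimension one fibered over rational curves}, arXiv:2407.05539.
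\bibitem[BCHM10]{BCHM} C. Birkar, P. Cascini, C. Hacon and J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).
\bibitem[CCK15]{CCK15} D. Cheong, I. Ciocan-Fontanine and B. Kim, \emph{Orbifold quasimap theory}, Math. Ann. 363 (2015).
\bibitem[CK14]{CK16} I. Ciocan-Fontanine and B. Kim, \emph{Big $I$-functions}, arXiv:1401.7417.
\bibitem[Fuj14]{Fuj14} O. Fujino, \emph{Fundamental theorems for semi log canonical pairs}, Algebr. Geom. 1 (2014).
\bibitem[Has03]{Has03} B. Hassett, \emph{Moduli spaces of weighted pointed stable curves}, Adv. Math. 173 (2003).
\bibitem[Inc20]{Inc20} G. Inchiostro, \emph{Moduli of Weierstrass fibrations with marked section}, Adv. Math. 375 (2020); arXiv:1808.03539.
\bibitem[ISZ25]{ISZ25} G. Inchiostro, R. Svaldi and J. Zhao, \emph{Moduli of surfaces fibered in log Calabi--Yau pairs}, arXiv:2509.14145.
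\bibitem[IZ25]{IZ25} G. Inchiostro and J. Zhao, \emph{Moduli of surfaces fibered in (log) Calabi--Yau pairs II: elliptic surfaces}, arXiv:2512.24017.
\bibitem[Jia26]{Jia26} Y. Jiang, \emph{A bubble compactification of KSBA moduli space of surfaces of general type}, arXiv:2611.04154.
\bibitem[Knu83]{Knu83} F. Knudsen, \emph{The projectivity of the moduli space of stable curves II}, Math. Scand. 52 (1983).
\bibitem[K+92]{K92} J. Koll\'ar et al., \emph{Flips and abundance for algebraic threefolds}, Ast\'erisque 211 (1992).
\bibitem[Kol13]{Kol13} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Univ. Press, 2013.
\bibitem[Kol23]{Kol23} J. Koll\'ar, \emph{Families of varieties of general type}, Cambridge Univ. Press, 2023.
\bibitem[KM98]{KM98} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.
\bibitem[KP17]{KP17} S. Kov\'acs and Z. Patakfalvi, \emph{Projectivity of the moduli space of stable log-varieties and subadditivity of log-Kodaira dimension}, J. Amer. Math. Soc. 30 (2017).
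\bibitem[LN02]{LN02} G. La Nave, \emph{Explicit stable models of elliptic surfaces with sections}, arXiv:math/0205035.
\bibitem[MZ23]{MZ23} F. Meng and Z. Zhuang, \emph{MMP for locally stable families and wall crossing for moduli of stable pairs}, preprint, 2023.
\bibitem[Mir81]{Mir81} R. Miranda, \emph{The moduli of Weierstrass fibrations over $\mathbb{P}^1$}, Math. Ann. 255 (1981).
\bibitem[Ols07]{Ols07} M. Olsson, \emph{(Log) twisted curves}, Compos. Math. 143 (2007).
\bibitem[Wah75]{Wah75} J. Wahl, \emph{Vanishing theorems for resolutions of surface singularities}, Invent. Math. 31 (1975).
\end{thebibliography}
\end{document}
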